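\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Maximal order of central values]{The maximal order of central values of quadratic Dirichlet $L$-functions of prime conductor over fields of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the maximum of $\ln L(1/2,\chi_P)$, over the set $\PP_n$ of monic irreducible $P\in\F_q[t]$ of degree $n$, when $q$ is slightly larger than $n^2$ or beyond. For every large $n$ and every odd prime power $q\geq C(n\ln\ln n)^2$, we show that
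\[
\exp\big((\tfrac14+o(1))n\big)\leq \max_{P\in\PP_n}L(1/2,\chi_P)\leq 2^n .
\]
In this range the maximum therefore has the order allowed by the Riemann hypothesis. When $q$ is a power of $n$, it lies far above both the Bondarenko--Seip bound and the prediction of the Farmer--Gonek--Hughes model. The result includes prime fields and both parities of $n$. The zeros of the $L$-functions we construct follow the Sato--Tate law.
\end{abstract}

\maketitle

\section{Introduction}
How large can an $L$-function be on the critical line? For conductor $\mathcal{C}$, the Riemann hypothesis bounds its logarithm by $O(\ln \mathcal{C}/\ln_2\mathcal{C})$, where $\ln_j$ stands for the natural logarithm iterated $j$ times. Farmer, Gonek and Hughes \cite{FGH} modelled the members of a family by independent random matrices, and were led to the much smaller order $\sqrt{\ln \mathcal{C}\ln_2 \mathcal{C}}$. The lower bounds given by the resonance method are smaller still. This article decides between these orders for the central values of quadratic characters of prime conductor in $\F_q[t]$, when $q$ is at least slightly larger than the square of the degree.

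\subsection{Unitary family}
Building on Soundararajan's resonance method \cite{Sound} and on Aistleitner's long resonators \cite{Ais}, Bondarenko and Seip \cite{BS} proved that
\[
\max_{0\leq t\leq T}|\zeta(1/2+it)|\geq \exp\left(c\sqrt{\frac{\ln T\ln_3T}{\ln_2T}}\right)
\]
for some $c>0$ and all large $T$. De la Bret\`eche and Tenenbaum \cite{BT} obtained every $c<\sqrt2$, and treated Dirichlet characters to a large modulus. A bound of the same shape for characters modulo an irreducible polynomial is proved in \cite{DLV}.

\subsection{Symplectic family}
Let $q$ be an odd prime power and let $\PP_n$ be the set of monic irreducible polynomials of degree $n$ in $\F_q[t]$. For $P\in\PP_n$ put $|P|=q^n$ and $\chi_P=\left(\frac{\cdot}{P}\right)$. Write $n=2g+1+\lambda$ with $\lambda\in\{0,1\}$. By Weil's theorem there are angles $\theta_1,\dots,\theta_g\in[0,\pi]$ such that
\begin{equation}\label{central}
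L(1/2,\chi_P)=(1-q^{-1/2})^{\lambda}\prod_{j=1}^g(2-2\cos\theta_j);
\end{equation}
see \eqref{angles} below. In particular $0\leq L(1/2,\chi_P)\leq 4^g$.

For fixed $q$ and large odd $n$, Darbar and Maiti \cite{DM} showed that
\[
\max_{P\in\PP_n}L(1/2,\chi_P)\geq\exp\left(c_q\sqrt{\frac{n\ln_2n}{\ln n}}\right).
\]
Hossain \cite{Hos} enlarged the constant, and Dong and Liu \cite{DL} treated general global function fields, with the same order of magnitude. The Farmer--Gonek--Hughes prediction for the logarithm of this maximum, as recorded in \cite[Remark 1]{DM}, is $(1+o(1))\sqrt{n\ln q\ln n}$.

The underlying model makes sense for all $q$ and $n$. For a Haar distributed $A\in\mathrm{USp}(2g)$ and an integer $k\geq1$, one has \cite{KSn}
\begin{equation}\label{rmt}
\mathbb{E}\det(1-A)^k=\prod_{1\leq i\leq j\leq k}\frac{2g+i+j}{i+j}\leq n^{k^2}.
\end{equation}
By Markov's inequality, the largest of $q^n$ samples of $\det(1-A)$ is then $\exp(O(\sqrt{n\ln q\ln n}))$ with high probability. So the model allows a value $e^{cn}$ only when $\ln q\gg n/\ln n$. Such values do occur for square-free conductors when $q\to\infty$ with $n$ fixed, by the equidistribution theorem of Katz and Sarnak \cite{KS}.

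\vspace{2mm}
\noindent\textbf{Exponentially large central values.} We prove that they occur for prime conductors, in every large degree, as soon as $q$ is a little larger than $n^2$. All implied constants in this paper are absolute.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n\geq C$, and let $q\geq C(n\ln_2n)^2$ be an odd prime power. Then there are $\gg q/\ln_2n$ polynomials $P\in\PP_n$ such that
\begin{equation}\label{value}
\ln L(1/2,\chi_P)=\frac n4+O\left(\sqrt n\,\ln n\,\ln_2n\right),
\end{equation}
and such that, for every interval $I\subset[0,\pi]$,
\begin{equation}\label{zeros}
\#\{j:\theta_j\in I\}=\frac{2g}{\pi}\int_I\sin^2\theta\,d\theta+O\left(n^{3/4}\ln n\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Uniformly in the range of Theorem \ref{main},
\[
\ln\max_{P\in\PP_n} L(1/2,\chi_P)\asymp n .
\]
Moreover, as $q\to\infty$ through all odd prime powers, there is a monic irreducible $P\in\F_q[t]$, of degree $q^{1/2+o(1)}$, with
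\[
L(1/2,\chi_P)=\exp\left(\Big(\frac18+o(1)\Big)\frac{\ln|P|}{\ln_2|P|}\right).
\]
\end{corollary}

For example, if $q$ is a prime of size about $n^3$, the model gives $O(\sqrt n\ln n)$ for the logarithm of the maximum, while its true order is $n$.

\begin{remark}\rm
Theorem \ref{main} needs $q$ to grow with $n$. It shows that the random matrix model for the maximum fails when $C(n\ln_2n)^2\leq q\leq\exp(o(n/\ln n))$. It does not settle the conjecture for fixed $q$, and it says nothing about number fields. It also leaves the constant undetermined between $1/4$ and $\ln 2$.
\end{remark}

\begin{remark}\rm
For composite conductors and special pairs $(q,n)$, large values come from classical supersingular curves. If $n$ is odd and divides $q+1$, the $L$-polynomial of $y^2=t^n+1$ is $(1+qu^2)^g$, with central value $2^g$. Ulmer \cite{Ulm} used the same supersingularity to construct elliptic curves of large rank. Theorem \ref{main} has prime conductors and imposes no congruence between $q$ and $n$.
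\end{remark}

\begin{remark}\rm
Homological stability \cite{BDPW,MPPR} gives the conjectured asymptotic formula for the $k$-th moment over square-free conductors of odd degree when $k\leq c\ln q$. In the range of Theorem \ref{main}, the $k$-th moment over prime or square-free conductors of degree $n$ is at least $q^{-n}e^{kn/5}$. This is at least $e^{kn/10}$ for $k\geq10\ln q$. If $q$ is about $n^3$ and $k=\lceil10\ln q\rceil$, then \eqref{rmt} is only $\exp(O((\ln n)^3))$. Hence any comparison with random matrix moments that is uniform in $q$ and $n$ needs a restriction of the type $k\ll\ln q$.
\end{remark}

\subsection{Essence of the proof}
No resonator is used. We choose $P$ so that $L(s,\chi_P)$ is a product of $g$ Hecke $L$-functions on an elliptic curve, each a quadratic polynomial in $q^{-s}$. Each factor moves in its own symplectic family, with group $\mathrm{SU}(2)$. On this group the mean of $\ln\det(1-A)$ is $1/2$. The $g$ small biases add up to $g/2$, whereas a single matrix in $\mathrm{USp}(2g)$ has a bias of order $\ln g$ only.

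The roots of $P$ come from a fibre of a cyclic isogeny of degree $n$. The curves $y^2=P(t)$ are then those introduced by Mestre \cite{Mes} for their real multiplication. That such a fibre can be made irreducible is an idea of Couveignes and Lercier \cite{CL}. A splitting into many factors of rank two also explains the non-uniform distribution of the zeros for modular curves; see Serre \cite{Ser}.

The delicate point is that a single zero very near the centre could cancel the whole gain. We must exclude this for all $g$ factors at once. The usual discrepancy bound in the Sato--Tate law has relative size $q^{-1/4}$. At the two ends of $[0,\pi]$, a test function with non-negative coefficients gives $q^{-1/2}$ instead (Lemma \ref{small}). This suffices when $q$ is about $n^2$, which is also the size needed to find the isogeny.

\section{Preliminaries and Lemmas}

\subsection{Quadratic characters and their $L$-functions}
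We refer to \cite{Ros} for the facts in this subsection. With $u=q^{-s}$ and $P\in\PP_n$, we have $L(s,\chi_P)=(1-u)^\lambda\LL^*(u,\chi_P)$, where
\begin{equation}\label{angles}
\LL^*(u,\chi_P)=\prod_{j=1}^g\left(1-2\sqrt q\,u\cos\theta_j+qu^2\right).
\end{equation}
By quadratic reciprocity, $\LL^*(u,\chi_P)$ is the Artin $L$-function, taken over all places, of the quadratic character of $\F_q(t)(\sqrt{(-1)^nP})/\F_q(t)$. Multiplying the radicand by a non-square constant changes $u$ into $-u$. Thus for each $c\in\F_q^*$, the $L$-function attached to $\sqrt{cP}$ is $\LL^*(\pm u,\chi_P)$ for one of the two signs.

\subsection{$L$-functions on an elliptic curve}
From now on $n\geq3$ and $q\geq n^2$. Let $p$ be the characteristic.

\begin{lemma}\label{curve}
There are an elliptic curve $E/\F_q$ and a character $\rho$ of $E(\F_q)$ of order $n$. If $n$ is even, we may also require that $E[2]\subset E(\F_q)$.
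\end{lemma}

\begin{proof}
We use the following theorem of R\"uck \cite{Ruck} and Voloch \cite{Vol}. Suppose that $N=q+1-\tau$ with $|\tau|\leq2\sqrt q$ and $p\nmid\tau$, and that $N=ab$ with $a\mid b$ and $a\mid q-1$. Then some elliptic curve over $\F_q$ has group of points $\mathbb{Z}/a\times\mathbb{Z}/b$.

The Hasse interval has length $4\sqrt q\geq4n$, so it contains two consecutive multiples $N$ of $2n$. If $p\mid n$, both have $\tau\equiv1\pmod p$. If $p\nmid n$, at most one has $p\mid\tau$. Choose one with $p\nmid \tau$, and take $a=1$ for odd $n$ and $a=2$ for even $n$. In both cases $a\mid b$ and $n\mid b$.
\end{proof}

Fix such a curve $E:y^2=F(x)$, where $F$ is a monic cubic with roots $e_1,e_2,e_3$. Let $O$ be its origin and $\Fr$ its Frobenius endomorphism. Put
\[
X=\mathbb{P}^1\setminus\{e_1,e_2,e_3,\infty\}.
\]
The Lang isogeny $\Lambda=\Fr-1$ is a geometrically connected \'etale Galois covering of $E$ with group $E(\F_q)$. If $S\in E(\F_{q^m})$, then $\Fr^m$ acts on $\Lambda^{-1}(S)$ as translation by
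\[
\Tr_mS=(1+\Fr+\dots+\Fr^{m-1})S.
\]
The map $\Tr_m:E(\F_{q^m})\to E(\F_q)$ is onto. A character $\psi$ of $E(\F_q)$ thus defines an unramified Hecke character of $\F_q(E)$, whose value at $S$ is $\psi_m(S)=\psi(\Tr_mS)$. By class field theory, these are all the unramified characters that are trivial at $O$.

For $\alpha\in X(\F_{q^m})$, let $\LL(u;\psi,\alpha)$ be the $L$-function, over $\F_{q^m}(E)$, of the product of $\psi_m$ and the quadratic character attached to $\sqrt{x-\alpha}$. The conductor has degree $2$ and the genus is $1$, so this is a polynomial of degree $2$. Since $F$ is monic, $x-\alpha$ is a square in the completion at $O$. Hence the coefficient of $-u$ is
\begin{equation}\label{trace}
a_{\psi,m}(\alpha)=-1-\sum_{S\in E(\F_{q^m})\setminus\{O\}}\psi_m(S)\,\eta_m(x(S)-\alpha),
\end{equation}
where $\eta_m$ is the quadratic character of $\F_{q^m}$. The substitution $S\mapsto-S$ shows that $\LL(u;\psi,\alpha)=\LL(u;\psi^{-1},\alpha)$, and that $a_{\psi,m}(\alpha)$ is real.

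\subsection{Construction of the conductors}
Let
\[
\mathcal{A}=\{x(R):\ R\in E(\F_q),\ \rho(R)\text{ has order }n\}.
\]
Such a point satisfies $R\neq-R$, because $n\geq3$. Hence $\mathcal{A}\subset X(\F_q)$, and for large $n$
\begin{equation}\label{sizeA}
|\mathcal{A}|=\frac{\varphi(n)}{2n}\,|E(\F_q)|\gg\frac{q}{\ln_2n}.
\end{equation}

\begin{lemma}\label{factor}
There are characters $\psi_1,\dots,\psi_g$ of $E(\F_q)$ satisfying
\begin{equation}\label{distinct}
\psi_j^2\neq1,\qquad \psi_i\neq\psi_j^{\pm1}\quad(i\neq j),
\end{equation}
and an injective map $\mathcal{A}\to\PP_n$, $\alpha\mapsto P_\alpha$, such that
\[
\LL^*(\varepsilon u,\chi_{P_\alpha})=\prod_{j=1}^g\LL(u;\psi_j,\alpha)
\]
for some sign $\varepsilon=\varepsilon(\alpha)$.
\end{lemma}

\begin{proof}
Let $\widetilde E=E/\ker\rho$. The Lang isogeny induces an \'etale isogeny $\nu:\widetilde E\to E$. Its kernel $H=E(\F_q)/\ker\rho$ is cyclic of order $n$ and consists of rational points. Let $t$ be the $x$-coordinate of a Weierstrass model of $\widetilde E$.

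The $2n$ maps $S\mapsto\pm S+T$ with $T\in H$ fix the function $x\circ\nu$, which has degree $2n$. Hence $\F_q(\widetilde E)/\F_q(x)$ is Galois with dihedral group $G=H\rtimes\{\pm1\}$, and it is unramified over $X$. The fixed field of $H$ is $\F_q(E)$, and that of $\{\pm1\}$ is $\F_q(t)$. Thus $x=r(t)$ for a rational function $r$ of degree $n$.

\emph{Irreducibility.} For $\alpha=x(R)\in\mathcal{A}$ put
\[
P_\alpha(t)=\prod_{\nu(S)=R}(t-t(S)).
\]
Frobenius acts on $\nu^{-1}(R)$ as translation by the class of $R$, which generates $H$. So the fibre is a single orbit. It contains neither the origin nor two opposite points, since $R\neq-R$. Therefore the $t(S)$ are $n$ distinct conjugates, and $P_\alpha\in\PP_n$. These conjugates are exactly the zeros of $r-\alpha$, so $P_\alpha$ determines $\alpha$.

\emph{The quadratic character.} Suppose that $\nu(S)\in E[2]$. Since $\nu$ is \'etale, the ramification index of $r$ at $t(S)$ is $1$ if $S\in\widetilde E[2]$, and $2$ otherwise.

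If $n$ is odd, put $h=x-\alpha$. The kernel of $\nu$ has no point of order $2$, so all finite poles of $h(r(t))$ are double. If $n$ is even, then $\nu(\widetilde E[2])$ has order $2$. Choose a point $(e,0)\in E[2]$ outside this subgroup. It is rational by Lemma \ref{curve}, and we put $h=(x-\alpha)/(x-e)$. Then all poles of $h(r(t))$ are double. In both cases
\[
h(r(t))=c\,P_\alpha(t)/B(t)^2,\qquad c\in\F_q^*,\quad B\in\F_q[t].
\]
Let $\kappa$ be the quadratic character over $\F_q(x)$ attached to $\sqrt h$. Its restriction to $\F_q(t)$ has $L$-function $\LL^*(\varepsilon u,\chi_{P_\alpha})$ for some sign $\varepsilon$.

For odd $n$ let $\xi=1$. For even $n$ let $\xi$ be the character of $\F_q(E)$ attached to $\sqrt{x-e}$. It is unramified and trivial at $O$, so it is a character of $E(\F_q)$ with $\xi^2=1$. Put $\psi_j=\rho^j\xi$ for $1\leq j\leq g$. Then $\psi_i\psi_j=\rho^{i+j}$ and $\psi_i/\psi_j=\rho^{i-j}$. As $2g<n$, this gives \eqref{distinct}.

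\emph{Factorization.} The representation $\Ind_{\{\pm1\}}^G1$ is the sum of the $\Ind_H^G\rho^j$ for $1\leq j\leq g$ and of $1+\lambda$ characters $\omega$ of degree one. Tensor with $\kappa$, and use the invariance of Artin $L$-functions under induction. This gives
\[
\LL^*(\varepsilon u,\chi_{P_\alpha})=\prod_\omega\LL(u,\kappa\omega)\prod_{j=1}^g\LL(u;\psi_j,\alpha).
\]
Each $\kappa\omega$ is ramified at $\alpha$, so its $L$-function $\LL(u,\kappa\omega)$ is a polynomial with constant term $1$. The left side and the second product both have degree $2g$. Hence the first product equals $1$.
\end{proof}

\subsection{Distribution of the angles}
Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$. The sheaves in the next lemma are instances of Katz's middle convolution \cite{KatzRLS}. We derive what we need directly from a family of curves.

\begin{lemma}\label{sheaf}
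Let $\psi^2\neq1$. There is a lisse $\overline{\mathbb{Q}}_\ell$-sheaf $\GG_\psi$ of rank $2$ on $X$, pure of weight $1$, with the following properties.
\begin{enumerate}
\item For $\alpha\in X(\F_{q^m})$,
\[
\det(1-u\,\mathrm{Frob}_\alpha\mid\GG_\psi)=\LL(u;\psi,\alpha)=1-a_{\psi,m}(\alpha)u+q^mu^2 .
\]
\item The local monodromy at each $e_i$ is unipotent and non-trivial.
\item The sheaf is tamely ramified.
\end{enumerate}
\end{lemma}

\begin{proof}
View $x-\alpha$ as a section of $\mathcal{O}_E(2O)$. Form the double covering $w^2=x-\alpha$ of $E$ branched along its zeros, and pull it back by $\Lambda$. This gives a proper flat family of curves $Y_\alpha$ over the affine $\alpha$-line, smooth over $X$, with an action of $E(\F_q)\times\{\pm1\}$. Let $\GG_\psi$ be the $(\psi,\mathrm{sign})$-component of the relative $H^1$ over $X$. It is pure of weight $1$. By the trace formula its Frobenius polynomial at $\alpha$ is $\LL(u;\psi,\alpha)$, so it has rank $2$.

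The involution $\iota(S,w)=(-S,w)$ of $Y_\alpha$ exchanges the components belonging to $\psi$ and $\psi^{-1}$. These components are dual under the cup product. Hence $(v,v')\mapsto v\cup\iota^*v'$ is a non-degenerate alternating form on the stalk of $\GG_\psi$. Frobenius multiplies this form by $q^m$, so its determinant is $q^m$. This proves (1).

For the rest we use a standard consequence of the Picard--Lefschetz formula \cite[Exp.~XV]{SGA7}. If a smooth proper curve degenerates to a curve whose only singularities are nodes, then inertia acts unipotently on $H^1$, and its invariants are the $H^1$ of the special fibre.

The section $x-e_i$ has a double zero at $T_i=(e_i,0)$, so $Y_{e_i}$ is nodal. The $(\psi,\mathrm{sign})$-component of $H^1(Y_{e_i})$ is $H^1_c(E\setminus\{T_i\},\mathcal{K})$, with cohomology taken over $\overline{\F}_q$. Here $\mathcal{K}$ is the rank one sheaf attached to $\psi^{\pm1}$ and $\sqrt{x-e_i}$. The divisor of the function $x-e_i$ is even, so $\mathcal{K}$ extends to a lisse sheaf on $E$. Its square is geometrically non-trivial, since $\psi^2\neq1$. Thus $H^*(E,\mathcal{K})=0$, and $H_c^1(E\setminus\{T_i\},\mathcal{K})$ has dimension $1$. So inertia at $e_i$ acts unipotently on $\GG_\psi$ and fixes only a line. This proves (2).

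Near $\alpha=\infty$ put $s=1/\alpha$, and replace $x-\alpha$ by $1-sx$. This twists $\GG_\psi$ by the tame quadratic character attached to $\sqrt{-s}$. At $s=0$ the new section has a double zero at $O$. The fibre is again nodal, so the twisted monodromy is unipotent. Unipotent monodromy is tame, and (3) follows.
\end{proof}

For $\alpha\in X(\F_q)$ we may therefore write
\[
a_{\psi,1}(\alpha)=2\sqrt q\cos\theta_\psi(\alpha),\qquad\theta_\psi(\alpha)\in[0,\pi].
\]
Let $U_k(\theta)=\sin((k+1)\theta)/\sin\theta$ be the character of $\Sym^k$ on $\mathrm{SU}(2)$.

\begin{lemma}\label{equi}
Let $\psi^2\neq1$. For $k\geq1$,
\[
\Big|\sum_{\alpha\in X(\F_q)}U_k(\theta_\psi(\alpha))\Big|\leq2(k+1)\sqrt q .
\]
If also $\psi'^2\neq1$ and $\psi'\neq\psi^{\pm1}$, then for $k\geq1$,
\[
\Big|\sum_{\alpha\in X(\F_q)}U_k(\theta_\psi(\alpha))\,U_k(\theta_{\psi'}(\alpha))\Big|\leq2(k+1)^2\sqrt q .
\]
\end{lemma}

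\begin{proof}
By Lemma \ref{sheaf}(1), the geometric monodromy group of $\GG_\psi$ lies in $\SL_2$. A pure lisse sheaf on $X$ is geometrically semisimple \cite[3.4.1]{Del}. The group contains a non-trivial unipotent element, so it acts irreducibly. It then contains two unipotent one-parameter subgroups with different fixed lines, and hence equals $\SL_2$.

We claim that the geometric monodromy group of $\GG_\psi\oplus\GG_{\psi'}$ is $\SL_2\times\SL_2$. If not, the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{KatzESDE} gives a geometric isomorphism $\GG_{\psi'}\cong\GG_\psi\otimes\mathcal{N}$ with $\mathcal{N}$ of rank one. Taking determinants shows that $\mathcal{N}^{\otimes2}$ is trivial. By Lemma \ref{sheaf}(2), $\mathcal{N}$ is unramified on the affine line. As $p$ is odd, $\mathcal{N}$ is trivial. By Schur's lemma and Lemma \ref{sheaf}(1), there is then a sign $\delta$ such that
\begin{equation}\label{same}
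a_{\psi',m}(\alpha)=\delta^ma_{\psi,m}(\alpha)\qquad(m\geq1,\ \alpha\in X(\F_{q^m})).
\end{equation}

To contradict this, put $Q=q^m$. For $z\in\F_Q$ let $A(z)$ be the sum of $\psi_m(S)$ over the $S\in E(\F_Q)$ with $x(S)=z$, and define $A'$ from $\psi'$ in the same way. Then $\sum_zA(z)=\sum_zA'(z)=-1$. Also
\[
\sum_{\alpha\in\F_Q}\eta_m(z-\alpha)=0,\qquad
\sum_{\alpha\in\F_Q}\eta_m(z-\alpha)\eta_m(z'-\alpha)=Q\,\mathbf{1}_{z=z'}-1 .
\]
Using \eqref{trace} as a definition for all $\alpha\in\F_Q$, we obtain
\begin{align*}
\sum_{\alpha\in\F_Q}a_{\psi,m}(\alpha)a_{\psi',m}(\alpha)
&=Q-1+Q\sum_zA(z)A'(z)\\
&=Q\sum_{S\in E(\F_Q)}\big((\psi\psi')_m(S)+(\psi/\psi')_m(S)\big)+O(Q).
\end{align*}
The values $\alpha=e_i$ contribute $O(Q)$ by Weil's bound. Since $\Tr_m$ is onto, the sum over $X(\F_Q)$ is $O(Q)$. The same computation with $\psi'$ replaced by $\psi$ gives
\[
\sum_{\alpha\in X(\F_Q)}a_{\psi,m}(\alpha)^2=Q\,|E(\F_Q)|+O(Q).
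\]
For large $m$ this contradicts \eqref{same}, and the claim is proved.

It follows that each of the sheaves $\Sym^k\GG_\psi$ and $\Sym^k\GG_\psi\otimes\Sym^k\GG_{\psi'}$ is geometrically irreducible and non-trivial. So its $H^0_c$ and $H^2_c$ on $X$ vanish. It is tame, and $X$ has Euler characteristic $-2$. By the Grothendieck--Ogg--Shafarevich formula, the dimension of $H^1_c$ is twice the rank. Both estimates now follow from the trace formula and Deligne's bound \cite[3.3.1]{Del}.
\end{proof}

The next lemma keeps the zeros away from the central point.

\begin{lemma}\label{small}
Let $\psi^2\neq1$. The number of $\alpha\in X(\F_q)$ for which $\theta_\psi(\alpha)$ is within $1/n$ of $0$ or of $\pi$ is at most $24q/n^3+16\sqrt q$.
\end{lemma}

\begin{proof}
Put
\[
Z=\sum_{k=0}^{n-1}(k+1)^2\geq\frac{n^3}3,\qquad V(\theta)=\frac1Z\sum_{k=0}^{n-1}(k+1)U_k(\theta).
\]
By the Clebsch--Gordan rule, $V^2=\sum_kc_kU_k$ with all $c_k\geq0$. Orthonormality gives $c_0=1/Z$, and evaluation at $\theta=0$ gives $\sum_k(k+1)c_k=1$. Hence Lemma \ref{equi} yields
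\[
\sum_{\alpha\in X(\F_q)}V(\theta_\psi(\alpha))^2\leq\frac{3q}{n^3}+2\sqrt q .
\]
If $0\leq\theta\leq1/n$ and $k<n$, then
\[
U_k(\theta)=\sum_{i=0}^k\cos((k-2i)\theta)\geq\frac{k+1}2,
\]
so $V(\theta)\geq1/2$. Thus at most $12q/n^3+8\sqrt q$ values of $\alpha$ have $\theta_\psi(\alpha)\leq1/n$. Since $U_k(\pi-\theta)=(-1)^kU_k(\theta)$, the same argument applies at $\pi$.
\end{proof}

\section{Proof of the Theorem}
Let $\psi_1,\dots,\psi_g$ be as in Lemma \ref{factor}. For $\alpha\in X(\F_q)$ write $\vartheta_j=\theta_{\psi_j}(\alpha)$, and put
\[
\mathcal{S}_k(\alpha)=\sum_{j=1}^gU_k(\vartheta_j),\qquad
\mathcal{W}(\alpha)=\sum_{k=1}^{K}\frac{|\mathcal{S}_k(\alpha)|}{k^2},\qquad K=n^2 .
\]
Note that $\mathcal{S}_{-1}=0$ and $\mathcal{S}_0=g$, and that
\begin{equation}\label{cos}
\sum_{j=1}^g2\cos k\vartheta_j=\mathcal{S}_k-\mathcal{S}_{k-2}\qquad(k\geq1).
\end{equation}

\vspace{2mm}
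\noindent\textbf{Choice of $\alpha$.}
We first bound $\mathcal{W}$ on average. Expand $\mathcal{S}_k^2$. In the diagonal terms use $U_k^2=U_0+U_2+\dots+U_{2k}$ and the first part of Lemma \ref{equi}. In the other terms use the second part, which applies by \eqref{distinct}. As $\sqrt q\geq n$, we find that for $k\geq1$
\[
\sum_{\alpha\in X(\F_q)}\mathcal{S}_k(\alpha)^2\leq gq+2g^2(k+1)^2\sqrt q\ll k^2nq .
\]
The Cauchy--Schwarz inequality gives $\sum_\alpha|\mathcal{S}_k(\alpha)|\ll kq\sqrt n$. Therefore $\sum_\alpha\mathcal{W}(\alpha)\ll q\sqrt n\ln n$. By \eqref{sizeA} and Markov's inequality, at least two thirds of the $\alpha\in\mathcal{A}$ satisfy
\begin{equation}\label{good1}
\mathcal{W}(\alpha)\ll\sqrt n\,\ln n\,\ln_2n .
\end{equation}

Next consider the condition
\begin{equation}\label{good2}
1/n\leq\vartheta_j\leq\pi-1/n\qquad(1\leq j\leq g).
\end{equation}
By Lemma \ref{small} and the hypothesis on $q$, the number of $\alpha\in X(\F_q)$ that violate it is at most
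\[
\frac{12q}{n^2}+8n\sqrt q\leq\frac{12q}{n^2}+\frac{8q}{\sqrt C\,\ln_2n}.
\]
If $C$ is large enough, this is at most $|\mathcal{A}|/3$, again by \eqref{sizeA}. So at least $|\mathcal{A}|/3\gg q/\ln_2n$ elements of $\mathcal{A}$ satisfy both \eqref{good1} and \eqref{good2}. They give distinct polynomials $P_\alpha\in\PP_n$. Fix one of them, and call it $P$.

\vspace{2mm}
\noindent\textbf{The central value.}
By Lemma \ref{factor}, the angles $\theta_j$ of $P$ are the $\vartheta_j$ if $\varepsilon=1$, and the $\pi-\vartheta_j$ if $\varepsilon=-1$. By \eqref{central} and \eqref{good2}, the central value is positive and
\[
\ln L(1/2,\chi_P)=\sum_{j=1}^g\ln(2-2\varepsilon\cos\vartheta_j)+O(1).
\]
For $1/n\leq\vartheta\leq\pi-1/n$, the partial sums of $\sum_k\varepsilon^k\cos k\vartheta$ are $O(n)$. Partial summation in the tail of the Fourier series gives
\[
\ln(2-2\varepsilon\cos\vartheta)=-\sum_{k=1}^K\frac{2\varepsilon^k\cos k\vartheta}{k}+O\Big(\frac nK\Big).
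\]
We sum over $j$ and insert \eqref{cos}. The term $\mathcal{S}_0=g$ appears at $k=2$, where $\varepsilon^k=1$. Thus
\begin{align*}
\ln L(1/2,\chi_P)
&=-\sum_{k=1}^K\frac{\varepsilon^k}{k}\,(\mathcal{S}_k-\mathcal{S}_{k-2})+O(1)\\
&=\frac g2-\sum_{k=1}^{K-2}\frac{2\varepsilon^k\mathcal{S}_k}{k(k+2)}
+O\Big(1+\frac{|\mathcal{S}_{K-1}|+|\mathcal{S}_K|}{K}\Big).
\end{align*}
By \eqref{good2} we have $|U_k(\vartheta_j)|\leq1/\sin\vartheta_j\ll n$ for all $k$. So $\mathcal{S}_k\ll n^2=K$, and the last error term is $O(1)$. Hence
\[
\ln L(1/2,\chi_P)=\frac g2+O(1+\mathcal{W}(\alpha)).
\]
Together with \eqref{good1}, this proves \eqref{value}.

\vspace{2mm}
\noindent\textbf{The zeros.}
With respect to $\frac2\pi\sin^2\theta\,d\theta$, the mean of $2\cos k\theta$ is $-1$ for $k=2$, and $0$ for every other $k\geq1$. Approximate the indicator function of $I\cup(-I)$ from above and below by even Selberg polynomials of degree $M\leq K$, as in the proof of the Erd\H{o}s--Tur\'an inequality \cite[Ch.~1]{Mon}. Their $L^1$-error is $O(1/M)$, and their $k$-th coefficients are $O(1/|k|)$ for $k\neq0$. By \eqref{cos}, the error in \eqref{zeros} is therefore
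\[
\ll\frac nM+\sum_{k=1}^M\frac{|\mathcal{S}_k|}{k}\leq\frac nM+M\,\mathcal{W}(\alpha).
\]
The sign $\varepsilon$ plays no part, since the measure is invariant under $\theta\mapsto\pi-\theta$. Taking $M=\lfloor n^{1/4}/\ln n\rfloor$ and using \eqref{good1} gives \eqref{zeros}. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from \eqref{value} and the bound $L(1/2,\chi_P)\leq4^g$. For the second, take $n=\lfloor\sqrt q/(\sqrt C\ln_2q)\rfloor$. For large $q$ the hypotheses of Theorem \ref{main} hold, and $\ln q=(2+o(1))\ln n$. Hence
\[
\frac{\ln|P|}{\ln_2|P|}=\frac{n\ln q}{\ln(n\ln q)}=(2+o(1))\,n
\]
for $P\in\PP_n$, and \eqref{value} gives the result.
\end{proof}

\end{document}
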